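# Seismic Wave Dissipation and Crack Closure in Wet Shales

Claude

*Autonomous unpublished manuscript*

**Abstract**

Absorption in most rocks falls under confining pressure. Coda measurements in a wet shale show a rise instead, together with higher velocity and weaker scattering. This rise has been described by a heuristic law for grain contacts, $Q_i^{-1}\propto\omega P^{1/3}$. Here we derive when absorption rises for cracks that close onto a viscoelastic film. The outcome is governed by the product $q$ of the film stiffness and the slip compliance of the open crack. For a slit closing symmetrically, $q\le1$ is the sharp condition under which every closure pattern increases the loss, whatever the loss angle of the film. Without symmetry, the threshold lies between 0.9 and 1. A second, optimal bound covers interacting and three-dimensional cracks. We also show that the loss factor of a single film-bearing Hertz contact has the opposite trend to the heuristic law. That law survives as the upper limit for a grain pack, where it requires a velocity rise of at least 49% between 5 and 55 MPa. With the published film parameters, crack closure yields the same gain in absorption for a velocity rise of a few percent or less.

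## 1. Introduction

The pressure dependence of attenuation is a standard way of identifying loss mechanisms in rocks. Pressure closes compliant pores and usually suppresses absorption (Winkler and Nur, 1982). Zhou et al. (2023) separated absorption from scattering in a wet shale using ultrasonic coda waves, and found that absorption grew between 5 and 55 MPa while scattering fell. Building on Tittmann et al. (1980) and Brunet et al. (2008), they attributed the growth to adsorbed water sheared over widening grain contacts. Their estimate, $Q_i^{-1}\propto\omega P^{1/3}$, places the whole relative displacement of two grains across the film. It neglects the elastic reaction of the solid to the film, and treats the velocity and scattering changes separately.

Losses on crack faces have a long history. Walsh (1966) considered friction on barely closed cracks. Walsh (1969) and O'Connell and Budiansky (1977) obtained the viscous shear relaxation of ellipsoidal cracks. Kawahara and Yamashita (1992) treated slits with uniform viscous friction, and Pyrak-Nolte et al. (1990) used spring-dashpot interfaces. Zaitsev and Matveev (2011) showed that load can shift a relaxation peak and so change the loss in either direction. More recently, Kawamura et al. (2026) simulated damped packings under varying pressure, and Mariette et al. (2026) found confined water to be viscoelastic.

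Real cracks, however, close progressively (Mavko and Nur, 1978) and carry films of uneven thickness. New film adds a source of loss, but it also restrains the slip of the film already present. To our knowledge, no earlier work decides this competition for arbitrary closure patterns.

In this work, we formulate the film problem (section 2) and bound the phase of the slip at every point of a crack (section 3). This gives a sharp criterion for pressure-enhanced absorption, the range of validity of the $P^{1/3}$ law, and a linear relation between absorption and squared velocity (section 4). All results are analytical.

## 2. Model

### 2.1 Cracks closing onto a film

We consider small oscillations $e^{i\omega t}$ of a solid with shear modulus $G$ and Poisson ratio $0\le\nu<1/2$. The microstructure is much smaller than the wavelength. The open part of a crack is free of traction. On the closed part, a film of thickness $\delta(x,P)$ prevents normal relative motion and resists the slip $[u]$ with the traction

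$$\tau=e^{i\theta}g\,[u],\qquad g=|G_f|/\delta. \tag{1}$$

Here $G_f=|G_f|e^{i\theta}$ is the complex shear modulus of the film, with $0<\theta\le\pi/2$, and $g=0$ on the open part. A Newtonian film has $G_f=i\omega\eta$. A clay bond has $G_f=G_{bond}+i\omega\eta_{clay}$.

We call *compaction* any change, at fixed $\theta$, in which the closed part does not shrink and $g$ does not decrease anywhere. It includes crack closure, film thinning and, for a Newtonian film, an increase of viscosity. No particular dependence on $P$ is assumed.

### 2.2 Velocity, absorption and scattering

Under a unit shear stress, the displacement $u$ satisfies

$$A(u,w)+e^{i\theta}B(u,w)=f(w),\qquad B(u,w)=\int g\,[u]\cdot[w], \tag{2}$$

for all admissible $w$. Here $A$ is the elastic bilinear form with freely slipping faces, and $f$ is the work of the load. The compliance $J=f(u)=J'-iJ''$ gives $Q_i^{-1}=J''/J'$ and, to relative order $Q_i^{-2}$, $V_s=(\rho J')^{-1/2}$. We neglect changes of the density $\rho$.

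Eq. (2) also describes one crack under unit traction, with $u$ the displacement jump and $f(w)=\int w$. We then write $\alpha=\alpha'-i\alpha''$ in place of $J$. For dilute slits, the non-interaction approximation (Kachanov, 1993) and Rayleigh scattering give

$$J=J_m+\sum_j b_j\alpha_j,\qquad Q_s^{-1}=\sum_j c_j|\alpha_j|^2. \tag{3}$$

The sums run over the cracks and their opening and slip modes. The matrix compliance $J_m$ and the weights $b_j,c_j\ge0$ do not depend on pressure. The modes radiate with different parities, so there are no cross terms.

The opening compliance $\alpha_n$ is the maximum of $2f(w)-A(w,w)$ over openings that vanish on the closed part. It is therefore real and decreases under compaction.

On a planar crack $S$, mirror symmetry decouples slip from opening, so the form $A$ for slip is unaffected by closure. It reads

$$A(u,w)=M\int_S w\,(-\Delta)^{1/2}u, \tag{4}$$

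with $u$ and $w$ vanishing outside $S$. We call a crack *scalar* when Eq. (4) applies. This covers any finite set of collinear slits, with $M=G/2$ in antiplane shear and $M=G/(2-2\nu)$ in in-plane shear. It also covers bounded planar cracks of any shape in three dimensions when $\nu=0$.

Let $s(x)>0$ be the slip of the open crack under unit traction, and let $\alpha_0=\int s$. For a slit of half-length $a$, $s=\sqrt{a^2-x^2}/M$. The controlling parameter will be

$$q(x)=g(x)\,s(x). \tag{5}$$

## 3. Response of film-bearing cracks

### 3.1 Relaxation spectrum

We first use the spectral method of composite theory (Bergman, 1978; Golden and Papanicolaou, 1983). For any geometry, let $s$ solve Eq. (2) with $B=0$, and suppose that $B(u,u)\le XA(u,u)$ for all real $u$. The operator representing $B$ in the inner product $A$ is self-adjoint, with spectrum in $[0,X]$. Hence

$$J=\int_0^X\frac{d\mu(y)}{1+ye^{i\theta}},\qquad J''=\sin\theta\int_0^X\frac{y\,d\mu(y)}{|1+ye^{i\theta}|^2}, \tag{6}$$

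where $\mu\ge0$ has mass $J_0=f(s)$ and first moment $B(s,s)$. Since $|1+ye^{i\theta}|^{-2}\le\mathrm{Re}\,(1+ye^{i\theta})^{-1}$, the Cauchy–Schwarz inequality gives

$$J'^2\le|J|^2\le J_0J'. \tag{7a}$$

For a Newtonian film, Eq. (6) also gives

$$\frac{B(s,s)}{1+X^2}\le J''\le B(s,s),\qquad 0\le J_0-J'\le XJ''. \tag{7b}$$

Eq. (6) does not compare two closure patterns, because $\mu$ changes with the pattern. For that we need pointwise information.

### 3.2 Phase of the slip on a scalar crack

We write $u=sv$, which is the ground-state (Doob) transformation. Let $N$ be the self-adjoint operator on $L^2(s\,dx)$ associated with the closed form $A(sv,sw)$. Eq. (2) becomes

$$(N+e^{i\theta}q)\,v=1,\qquad \alpha=\int v\,s\,dx. \tag{8}$$

By the definition of $s$, $N1=1$. In $d$ dimensions, $A(u,u)$ is a positive multiple of $\iint|u(x)-u(x')|^2|x-x'|^{-d-1}dx\,dx'$, so replacing $v$ by $|v|$ does not increase the form. By the Beurling–Deny criterion (Reed and Simon, 1978, Theorem XIII.50), $e^{-tN}$ then preserves positivity.

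Thus $e^{t}e^{-tN}$ is a symmetric averaging operator, and therefore a contraction. It follows that $N\ge1$, so that $q\le X$ implies $B\le XA$.

Suppose that $0\le q\le X$. We have

$$v=\int_0^\infty e^{-t(N+e^{i\theta}q)}1\,dt .$$

By the Trotter product formula, the integrand is the limit of $(e^{-tN/n}e^{-te^{i\theta}q/n})^n1$. At each point, this product is $e^{-t}$ times an average of numbers $\exp(-e^{i\theta}\Theta)$ with $0\le\Theta\le Xt$. In particular, $|v|\le1$.

For $0<\chi\le\theta$, define

$$h(\Theta)=\mathrm{Im}\exp(i\chi-e^{i\theta}\Theta)=e^{-\Theta\cos\theta}\sin(\chi-\Theta\sin\theta).$$

Its derivative is $-e^{-\Theta\cos\theta}\sin(\theta+\chi-\Theta\sin\theta)$. Hence $h$ decreases up to $\Theta_*=(\theta+\chi)/\sin\theta$, where it equals $-e^{-\Theta_*\cos\theta}\sin\theta$. Later minima are no deeper, because $\cos\theta\ge0$. Therefore

$$\mathrm{Im}(e^{i\chi}v)\ge\int_0^\infty e^{-t}h\big(\min(Xt,\Theta_*)\big)\,dt=\frac{\sin\chi-X\sin(\theta-\chi)-EX^2\sin\theta}{|1+Xe^{i\theta}|^2}, \tag{9}$$

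where $E=\exp[-\Theta_*(1/X+\cos\theta)]<1$. To evaluate the integral, start from the untruncated value $\mathrm{Im}[e^{i\chi}/(1+Xe^{i\theta})]$. Subtract its tail beyond $t=\Theta_*/X$, which is $E\,\mathrm{Im}[e^{-i\theta}/(1+Xe^{i\theta})]$, and add the frozen tail $-E\sin\theta$.

We apply Eq. (9) twice. First, for $\chi=\theta$ and $X\le1$, it gives $\mathrm{Im}(e^{i\theta}v)>0$. Eq. (8) then gives

$$\mathrm{Im}\,v=-N^{-1}\big[q\,\mathrm{Im}(e^{i\theta}v)\big]\le0 .$$

Thus $-\theta<\arg v\le0$ whenever $q\le1$.

Second, take $\chi=\gamma=\theta/2$. The numerator in Eq. (9) is $\sin\gamma\,(1-X-2X^2E\cos\gamma)$. Writing $1/X+\cos\theta=(1+\cos\theta)+(1/X-1)$ and using $\theta\ge\sin\theta$, we find, for $X\le1$,

$$E\le\exp\left[-3\gamma\cot\gamma-\tfrac32(1/X-1)\right].$$

The function $2\cos\gamma\,e^{-3\gamma\cot\gamma}$ increases on $(0,\pi/4]$. Indeed, $\gamma-\sin\gamma\cos\gamma\ge\frac23\sin^3\gamma$, so its logarithmic derivative satisfies

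$$-\tan\gamma+\frac{3(\gamma-\sin\gamma\cos\gamma)}{\sin^2\gamma}\ge2\sin\gamma-\tan\gamma>0 .$$

Its maximum is $\sqrt2\,e^{-3\pi/4}<0.135$. At $X=0.9$ we obtain $2X^2E\cos\gamma<0.135\times0.81\,e^{-1/6}<0.093<1-X$. Consequently, on every scalar crack with $q\le0.9$,

$$-\theta/2\le\arg v(x)\le0, \tag{10}$$

and the left inequality is strict.

### 3.3 Optimal phase bound on a symmetric slit

We now extend Eq. (10) to $q\le1$ when $S$ is a single slit and $q$ is even in $x$. Then $v$ is even too. With $x=a\cos\xi$, the classical Chebyshev solution of the slit problem gives

$$N\,\frac{\sin m\xi}{\sin\xi}=m\,\frac{\sin m\xi}{\sin\xi},\qquad m=1,2,\dots$$

Even functions of $x$ involve only odd $m$. On them, the kernel of an operator $F(N)$ is a positive multiple of

$$\sum_{m\ \mathrm{odd}}F(m)\sin m\xi\,\sin m\xi'=\frac14\int_{|\xi-\xi'|}^{\xi+\xi'}\frac{D(t)}{\sin t}\,dt,\qquad 0<\xi,\xi'<\frac\pi2, \tag{11}$$

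where

$$D(t)=d_1+\sum_{k\ge1}(d_{2k+1}-d_{2k-1})\cos2kt,\qquad d_m=mF(m).$$

Eq. (11) follows by differentiating $\sum F(m)\cos mt$ as a distribution and multiplying by $2\sin t$. In the two cases below, the series for $D$ converges absolutely. Thus $F(N)$ preserves positivity on even functions if $D\ge0$.

Set $\kappa=2\cos\theta$ and $F_0(m)=1/(m^2+\kappa m+1)$.

For $F=F_0$, the sequence $d_m=1/(m+\kappa+1/m)$ decreases to zero. The absolute values of its differences sum to $d_1$, so $D\ge0$.

For $F=mF_0$, we use the theorem that $\frac12a_0+\sum a_k\cos kt\ge0$ whenever $(a_k)$ is convex and tends to zero (Zygmund, 2002, Chapter V, Theorem 1.5). Here $a_0=2d_1$ and $a_k=d_{2k+1}-d_{2k-1}$. Regarding $m$ as continuous,

$$d_m=1-\frac{1}{\sin\theta}\,\mathrm{Im}\frac{e^{2i\theta}}{m+e^{i\theta}},\qquad \frac{\partial^3d_m}{\partial m^3}=\frac{6}{\sin\theta}\,\mathrm{Im}\frac{e^{2i\theta}}{(m+e^{i\theta})^4}.$$

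For $m\ge1$ we have $0<\arg(m+e^{i\theta})\le\theta/2$, so the third derivative is nonnegative. This proves convexity from $k=1$ onward. The remaining condition holds because $\kappa\le2$:

$$a_0-2a_1+a_2=4d_1-3d_3+d_5=\frac{136-60\kappa}{(2+\kappa)(10+3\kappa)(26+5\kappa)}>0 .$$

Hence both $F_0(N)$ and $NF_0(N)$ preserve positivity on even functions. So do the two operators $T_1,T_2$ defined by

$$e^{i\theta}(N+e^{i\theta})^{-1}=T_1+iT_2,\qquad T_1=(1+N\cos\theta)F_0(N),\quad T_2=\sin\theta\,NF_0(N).$$

Note that $T_11=1/2$.

Put $\psi=(1+e^{i\theta})v$ and $p=1-q\in[0,1]$. Eq. (8) becomes $\psi=1+(T_1+iT_2)(p\psi)$, with imaginary part

$$\mathrm{Im}\,\psi=T_2(p\,\mathrm{Re}\,\psi)+T_1(p\,\mathrm{Im}\,\psi). \tag{12}$$

Since $\arg(1+e^{i\theta})=\theta/2$ and $-\theta<\arg v\le0$, we have $\mathrm{Re}\,\psi\ge0$. The map $w\mapsto T_1(pw)$ preserves positivity and has supremum norm at most $1/2$. Iterating Eq. (12) therefore gives $\mathrm{Im}\,\psi\ge0$, that is, $\arg v\ge-\theta/2$. This proves Eq. (10) for every even $q\le1$.

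## 4. Results and Discussion

### 4.1 Criterion for pressure-enhanced absorption

Call a level $X$ *admissible* if $\alpha_2''\ge\alpha_1''$ for every pair of film states with $0\le q_1\le q_2\le X$.

**Theorem 1.** *Let $0<\theta\le\pi/2$.*

*(a) For a slit closing symmetrically, $X$ is admissible if and only if $X\le1$.*

*(b) For every scalar crack, with no symmetry assumed, $X\le0.9$ is admissible and no $X>1$ is.*

*In the ranges $X\le1$ and $X\le0.9$, respectively, we also have $\alpha_2'\le\alpha_1'$.*

*Proof.* Multiply Eq. (8) for each state by the solution for the other state, integrate, and subtract. This gives

$$\alpha_1-\alpha_2=\int(q_2-q_1)\,e^{i\theta}v_1v_2\,s\,dx. \tag{13}$$

By Eq. (10), the argument of the integrand lies in $[0,\theta]$. Its imaginary and real parts are therefore nonnegative, which gives $\alpha_2''\ge\alpha_1''$ and $\alpha_1'\ge\alpha_2'$.

Conversely, take $q$ constant, corresponding to a film whose thickness is proportional to $s$. Then $v=1/(1+qe^{i\theta})$ and

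$$\alpha''=\frac{\alpha_0\,q\sin\theta}{1+2q\cos\theta+q^2},$$

which strictly decreases for $q>1$. ∎

For $X\le0.9$, the loss increases strictly unless $q_1=q_2$, because the left inequality in Eq. (10) is strict. The constant-$q$ film on a slit is the analogue of the single relaxation of Walsh (1969). Theorem 1(a) says that no symmetric closure pattern, however irregular, reverses the trend at a lower level of $q$ than this film does.

Now consider a rock with dilute slits. Antiplane slip gives the larger $q$, so the criterion reads

$$\frac{2|G_f|\sqrt{a^2-x^2}}{G\,\delta(x)}\le1\quad\text{on the closed parts}, \tag{14}$$

with 0.9 in place of 1 for asymmetric closure. By Eq. (3), compaction then raises $J''$ and lowers $J'$. **Absorption and velocity therefore rise together, for any distribution of crack sizes, orientations and closure pressures.**

The same mechanism controls scattering. The opening terms $\alpha_n^2$ in Eq. (3) decrease, and vanish at full closure. By Eq. (7a), each slip term lies between $\alpha'^2$ and $\alpha_0\alpha'$. Thus $Q_s^{-1}$ is confined between two curves that both fall under compaction. For a Newtonian film, they differ by a factor of at most $1+X^2$.

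If $\theta\le\pi/3$, then $Q_s^{-1}$ itself is monotone. Indeed, $|\alpha_1|^2-|\alpha_2|^2$ is the real part of $(\alpha_1-\alpha_2)\overline{(\alpha_1+\alpha_2)}$, whose argument lies in $[0,3\theta/2]$.

A slightly weaker statement needs only that compaction leave $A$ unchanged. This holds in three further settings:

- antiplane shear of any two-dimensional network of curved, intersecting and interacting cracks, as in the SH-wave simulations of Zhou et al. (2023);
- slip on coplanar cracks of any shape in three dimensions, for any $\nu$;
- stiffening of the films on a fixed closed set, in any geometry.

**Theorem 2.** *If $B_1\le B_2\le XA$, then*

$$J_2''\ge\frac{J_1''}{\Lambda},\qquad \Lambda=1+\max_{0\le y\le X}\frac{y(X-y)}{|1+ye^{i\theta}|^2}\le1+\frac{X^2}{4}. \tag{15}$$

*No smaller constant holds for all systems of the form (2).*

*Proof.* Put $\lambda=X+2\cos\theta$ and $H=\int y(1+\lambda y)^{-1}d\mu$. Since $1+\lambda y=|1+ye^{i\theta}|^2+y(X-y)$, Eq. (6) gives

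$$H\le J''/\sin\theta\le\Lambda H .$$

Moreover,

$$\lambda H=J_0-\max_w\,\big[2f(w)-A(w,w)-\lambda B(w,w)\big],$$

which increases with $B$. Hence $J_2''\ge H_2\sin\theta\ge H_1\sin\theta\ge J_1''/\Lambda$.

For optimality, let $y$ attain the maximum in Eq. (15), and put $\beta=1/(1+\lambda y)$. Take a system with two sliding coordinates and

$$A=u_1^2+nu_2^2,\quad s=(1,\beta),\quad B_1=yu_1^2,\quad B_2=B_1+(X-y)(u_1-u_2)^2 .$$

Then $J_1''=y\sin\theta/|1+ye^{i\theta}|^2$. As $n\to\infty$, the norm of $B_2$ relative to $A$ tends to $X$. In the second state, $u_2\to\beta$ and $u_1\to[1+e^{i\theta}(X-y)\beta]/(1+Xe^{i\theta})$. Substitution in $J_2''=\sin\theta\,B_2(u,\bar u)$ gives $J_2''\to y\sin\theta/(1+\lambda y)=J_1''/\Lambda$. ∎

### 4.2 Absorption at grain contacts

We now return to the $P^{1/3}$ law. Consider two identical grains with a Hertz contact of radius $a$ covered by a uniform film, and put $z=G_f/\delta$. Without slip, the tangential stiffness is $k_M=4Ga/(2-\nu)$ (Mindlin, 1949), where $G$ and $\nu$ now refer to the grains.

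Let $C$ map a tangential traction on the contact to the relative elastic displacement of the two half-spaces. A relative displacement $U$ of the grains along the unit vector $\mathbf e$ requires $(C+1/z)\tau=U\mathbf e$.

We split the traction per unit force into $\tau_0=\mathbf e/(\pi a^2)$ and a part with no resultant along $\mathbf e$. Let $\Pi$ be the orthogonal projection onto the latter fields. Eliminating that part gives the stiffness $k$:

$$\frac1k=\frac{1}{\pi a^2z}+\langle\tau_0,C\tau_0\rangle-\langle\varphi,(\Pi C\Pi+1/z)^{-1}\varphi\rangle,\qquad\varphi=\Pi C\tau_0 .$$

The angular average of Cerruti's kernel for two half-spaces is $(2-\nu)/(2\pi Gr)$ (Johnson, 1985). The mean inverse distance between two points of the disc is $16/(3\pi a)$. Hence

$$\langle\tau_0,C\tau_0\rangle=\frac{1+\varepsilon}{k_M},\qquad\varepsilon=\frac{32}{3\pi^2}-1<0.081 .$$

By the spectral theorem, the last bracket equals $\int zy(1+zy)^{-1}dm(y)$ for a positive measure $m$. Its mass is $\varepsilon/k_M$, because $k\to k_M$ as $z\to+\infty$. For a Newtonian film we thus obtain, at every frequency,

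$$\frac{k_M}{k}=\frac1{iY}+1+r'-ir'',\qquad Y=\frac{(2-\nu)\pi\omega\eta a}{4G\delta}, \tag{16}$$

with $0\le r'\le\varepsilon$ and $0\le r''\le\varepsilon/2$.

The loss factor of the contact therefore lies between $1/(1.081\,Y)$ and $1/Y+0.041$. Both bounds *decrease* as $a\propto P^{1/3}$ grows. By comparison, Eq. (4a) of Zhou et al. (2023) equals $2Y$. The difference arises because the film is in series with the Mindlin spring, whereas that estimate puts them in parallel.

A pack can still show rising absorption, because its normal contact springs $k_n=2Ga/(1-\nu)$ provide a parallel load path. In the uniform-strain approximation, the shear modulus is proportional to $k_n+\frac32k$ (Digby, 1981; Winkler, 1983). For $Y\ll1$, Eq. (16) then gives $Q_i^{-1}\simeq3(1-\nu)Y/(2-\nu)$, which recovers the earlier scaling.

We can remove the uniform-strain approximation. Take any disordered Hertzian pack with a fixed contact network, contact forces proportional to $P$, and fixed $\eta/\delta$. Assume that it supports the load when the films are inviscid. Motions that store no energy, such as grain spins, are eliminated by minimizing $B$ over them.

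All contact radii scale as $P^{1/3}$, so $A\propto P^{1/3}$ and $B\propto\omega P^{2/3}$. Eq. (6) becomes

$$J=P^{-1/3}\int\frac{d\mu(y)}{1+i\Omega y},\qquad\Omega=\omega P^{1/3}, \tag{17}$$

with $\mu$ independent of $\omega$ and $P$. Hence $Q_i^{-1}=\Omega\langle y\rangle$, where the average has weight $d\mu/(1+\Omega^2y^2)$. Increasing $\Omega$ multiplies this weight by a decreasing function of $y$, so $\langle y\rangle$ cannot increase. The product $P^{1/3}J'$ cannot increase either. For $P_2>P_1$, it follows that

$$\frac{Q_i^{-1}(P_2)}{Q_i^{-1}(P_1)}\le\left(\frac{P_2}{P_1}\right)^{1/3}\le\frac{V_s^2(P_2)}{V_s^2(P_1)}, \tag{18}$$

with equalities as $\omega\to0$. The exponent $1/3$ is thus the largest that such a pack allows. Between 5 and 55 MPa, the pack must also raise its velocity by a factor of at least $11^{1/6}=1.49$.

### 4.3 Absorption and velocity in a wet shale

Crack closure ties absorption to velocity differently. Consider dilute, randomly oriented penny-shaped cracks of radius $a$, with any distribution of small aspect ratios. Each shuts over its whole area at its own pressure (Walsh, 1965), onto a uniform Newtonian film with $g=\omega\eta/\delta$. The classical open-crack solutions are (Kachanov, 1993)

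$$\alpha_n=\frac{8(1-\nu)a^3}{3G},\qquad s=\frac{8(1-\nu)}{\pi(2-\nu)G}\sqrt{a^2-r^2}.$$

At fixed $G$, the slip energy is at least its value for $\nu=0$. Section 3.2 therefore gives $B\le XA$ with $X=4ga/(\pi G)$.

Under unit shear stress, the squared normal and tangential tractions average to $4/15$ and $2/5$. Per unit volume, each closure thus adds $\frac25\alpha''$ to $J''$ and removes $\frac4{15}\alpha_n+\frac25(\alpha_0-\alpha')$ from $J'$. The ratio $K$ of these two amounts is the same for every closure, so $J''+KJ'$ is constant. Equivalently,

$$Q_i^{-1}(P_2)+K=\left[Q_i^{-1}(P_1)+K\right]\frac{V_s^2(P_2)}{V_s^2(P_1)}. \tag{19}$$

Any pressure-independent background loss is included. Eq. (7b) bounds $K$ on both sides:

$$\frac{K_0}{(1+X^2)(1+XK_0)}\le K\le K_0,\qquad K_0=\frac{3B(s,s)}{2\alpha_n}=\frac{18(1-\nu)}{\pi(2-\nu)^2}\,\frac{\omega\eta a}{G\delta}. \tag{20}$$

For orders of magnitude, we use the values stated by Zhou et al. (2023): $\eta=0.1$ Pa·s, $\delta=5$ nm, a frequency of 0.5 MHz, and crack lengths up to 50 μm. Their room-dry velocities (3700 and 2300 m/s) and density (2550 kg/m³) give $G=13.5$ GPa and $\nu=0.185$.

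For $a=25$ μm, the left side of Eq. (14) is at most 0.23, well inside the criterion. For penny-shaped cracks, $X=0.15$ and $K$ lies between 0.157 and 0.166.

Their fitted model gives $Q_i^{-1}\approx4.2\times10^{-3}$ at 5 MPa and $7.4\times10^{-3}$ at 55 MPa. Eq. (19) produces this change with a velocity rise of about 1% for $a=25$ μm, or about 4% for $a=5$ μm. The first case corresponds to closing a crack density (number per volume times $a^3$) of about 0.03. Only thin cracks contribute, since closure by 55 MPa requires an aspect ratio below about $2\times10^{-3}$.

These numbers are evaluations of the formulas, not a new fit to the measurements. They show that the two mechanisms can be distinguished by plotting $Q_i^{-1}$ against $V_s^2$. In a Hertzian pack, $Q_i^{-1}/V_s^2$ cannot increase with pressure. Under crack closure, it increases whenever $K>0$ and cracks are closing.

## 5. Conclusion

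We have replaced a heuristic account of pressure-enhanced absorption by a criterion that holds for whole classes of closure patterns and for any loss angle of the film. For symmetrically closing slits, the threshold $q=1$ is exact. Below it, one mechanism raises both absorption and velocity and lowers the bounds on scattering. The earlier $P^{1/3}$ law is the limiting case for a lubricated grain pack, where it carries a large velocity increase. Closing cracks instead give an absorption that is linear in the squared velocity, with a slope fixed by the film and the crack size.

Some questions remain open. For asymmetric scalar cracks, we have located the threshold only between 0.9 and 1. For three-dimensional slip with $\nu\ne0$, monotonicity is proved only up to the factor $\Lambda$. We have not treated a loss angle that varies with pressure, or the coupling of opening and slip between interacting cracks. We also predict only the trend of scattering, and not its measured magnitude. Joint measurements of absorption and velocity over several frequencies would test Eqs. (17) and (19) directly.
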